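\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\def\cala{{\cal A}}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\pf{\noindent\underbar{Proof}. }

\begin{document}

\begin{center}
{\large\bf QUANTUM THREE-SPACES\\[2mm] WITH FINITELY MANY POINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Koszul Artin-Schelter regular algebras with Hilbert series $(1-t)^{-4}$ whose six relations have a finite zero locus in $\PP^3\times\PP^3$. We do not assume that they are noetherian, Auslander regular or domains. It is shown that the zero locus is the graph of an automorphism $\sigma$ of a scheme of length 20 and that the point modules have the same Betti numbers as in the commutative case. It is also shown that $\sigma^{-4}$ is the restriction of the twist of the superpotential, so that $\sigma^4=\mathrm{id}$ in the Calabi-Yau case. Finally, a product of two nonzero elements of degree 1 is never zero. The question whether these algebras are noetherian domains is not settled.
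\end{abstract}

\section{Introduction}

The regular algebras of Artin and Schelter \cite{AS} are expected to be noetherian domains. For those of global dimension 3 generated in degree 1 this was proved in \cite{ATV1}, \cite{ATV2}. In the quadratic case the proof starts from the fact that the zero locus of the relations is the graph of an automorphism, and the ring theory is deduced from this geometry.

In global dimension 4 the known implications go the other way. A quadratic algebra with four generators and six relations defines a subscheme $\Gamma$ of $\PP^3\times\PP^3$. Van den Bergh observed that $\Gamma$ consists of 20 points when the relations are general, and he found a regular algebra with this number of points \cite{VdB}. Many other regular algebras with finite $\Gamma$ are known, see e.g. \cite{VVW}, \cite{StV}. Shelton and Vancliff showed that $\Gamma$ is the graph of an automorphism if the algebra is assumed to be noetherian, Auslander regular and Cohen-Macaulay \cite{SV}. The recent partial classification of Ingalls \cite{I} assumes that the algebra is a domain, and uses this in particular to discard monomial relations.

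Here we make none of these assumptions. When $\Gamma$ is finite we prove the following.
\begin{itemize}
\item[(a)] $\Gamma$ is the graph of an automorphism $\sigma$ of a subscheme $X\subset\PP^3$ of length 20. Every point module has a linear resolution with Betti numbers $1,3,3,1$.
\item[(b)] One has $Q\sigma^4=\mathrm{id}$ on the scheme $X$, where $Q$ is the twist of the superpotential.
\item[(c)] There is no relation $ab=0$ with $a$ and $b$ nonzero of degree 1.
\end{itemize}
Statement (b) also holds on the isolated components of $X$ when $\Gamma$ is an infinite graph. We have not found it in the literature, even for noetherian algebras. The analogous composite of the Nakayama automorphism with $\sigma^3$ has been studied in dimension 3 \cite{IM}, where it can have infinite order.

It should be said plainly that this falls short of the problem of Artin and Schelter in dimension 4. We do not prove the noetherian property, and (c) is only the first case of the absence of zero divisors.

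Section 2 contains the inequality on which everything rests. Statements (a), (b) and (c) are proved in Sections 3, 4 and 5. Section 6 gives examples and Section 7 describes what remains open. Two lemmas of commutative algebra are placed in an appendix. The ground field $\K$ is algebraically closed, of any characteristic.

\section{The 4-linear form and its annihilators}

\begin{definition}
A quantum three-space is a Koszul Artin-Schelter regular algebra $\cala=T(V)/(R)$, $R\subset V\otimes V$, with Hilbert series $(1-t)^{-4}$.
\end{definition}

Let $\cala$ be a quantum three-space and let $E=T(V^*)/(R^\perp)$ be its quadratic dual. The spaces $E_0,\dots,E_4$ have dimensions $1,4,6,4,1$ and $E_5=0$. For $n\geq2$ one has
\begin{equation}\label{dual}
E_n^*=\bigcap_{i+j=n-2}V^{\otimes i}\otimes R\otimes V^{\otimes j}.
\end{equation}
A Koszul algebra of finite global dimension is Gorenstein if and only if its dual is Frobenius \cite{Sm}. Thus the products $E_i\times E_{4-i}\to E_4\simeq\K$ are perfect pairings. There is therefore a unique $Q\in GL(E_1)$ such that
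\begin{equation}\label{twist}
xs=(Qs)x\qquad(x\in E_3,\ s\in E_1).
\end{equation}
In other words, the 4-linear form $w(p,q,r,s)=pqrs$ on $E_1=V^*$ satisfies $w(p,q,r,s)=w(Qs,p,q,r)$. This is the twisted cyclic form, or superpotential, attached to $\cala$ by Dubois-Violette \cite{DV}. Up to sign and conventions, $Q$ is the transpose of the Nakayama automorphism, and it is scalar when $\cala$ is Calabi-Yau \cite{MS}.

We write $\PP^3$ for the space of lines in $E_1$. The zero scheme of $R$ is
\[
\Gamma=\{(p,q)\in\PP^3\times\PP^3\mid pq=0\mbox{ in }E_2\},
\]
and we denote its projections by $\pi_1$ and $\pi_2$. For $p\neq0$ in $E_1$ we set
\[
\lambda(p)=\dim\{v\in E_1\mid vp=0\},\qquad \rho(p)=\dim\{s\in E_1\mid ps=0\}.
\]
The fibres of $\pi_1$ and $\pi_2$ over $p$ are projective spaces of dimensions $\rho(p)-1$ and $\lambda(p)-1$.

\begin{lemma}\label{ineq}
One has $\dim pE_2=4-\lambda(p)$ and $\dim E_2p=4-\rho(p)$. If $p,q$ are nonzero and $pq=0$, then
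\[
\lambda(p)+\rho(q)\geq2 .
\]
Equality holds if and only if the complex of left multiplications
\begin{equation}\label{cx}
E_1\stackrel{q}{\longrightarrow}E_2\stackrel{p}{\longrightarrow}E_3
\end{equation}
is exact at $E_2$.
\end{lemma}

\pf Since the pairing on $E_2$ is perfect, $v\in E_1$ satisfies $v(pE_2)=0$ if and only if $vp=0$. The orthogonal of $pE_2$ thus has dimension $\lambda(p)$. The formula for $E_2p$ is obtained in the same way. In (\ref{cx}) the image of the first map has dimension $4-\rho(q)$. It lies in the kernel of the second map, which has dimension $6-(4-\lambda(p))=2+\lambda(p)$. $\square$\\

The lemma uses only the dimensions of the $E_i$ and the Frobenius property, and it is valid over any field.

\section{The point scheme}

\begin{theorem}\label{graph}
For a quantum three-space the following conditions are equivalent.\\
$(i)$ One of the projections $\pi_1,\pi_2$ has finite fibres.\\
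$(ii)$ One has $\lambda(p)\leq1$ and $\rho(p)\leq1$ for all $p\neq0$.\\
$(iii)$ $\Gamma$ is the graph of an automorphism $\sigma$ of a closed subscheme $X\subset\PP^3$.\\
In particular they hold if $\Gamma$ is finite, and then $X$ has length $20$.
\end{theorem}

\pf The implication $(iii)\Rightarrow(i)$ is clear.

$(i)\Rightarrow(ii)$. By symmetry we may assume $\rho\leq1$ everywhere. Suppose that $\lambda(q_0)\geq2$ for some $q_0$. The algebra $E$, the vector $q_0$ and two independent left annihilators of $q_0$ are defined over a finitely generated subring of $\K$. After inverting one element of this subring, the following hold in every geometric fibre: the pairings are perfect, $q_0$ is nonzero, the two annihilators are independent, and $\rho\leq1$. The last point holds because the locus $\rho\geq2$ is closed in $\PP^3$ and is empty in the generic fibre.

Specialize to a finite residue field $F$, and let $X_1,X_2\subset\PP^3(F)$ be the two projections of the set $\Gamma(F)$. Since $\rho\leq1$ one has $|\Gamma(F)|=|X_1|$. Since $\lambda(q_0)\geq2$ one has $|\Gamma(F)|>|X_2|$. On the other hand, for $(p,q)\in\Gamma(F)$ Lemma \ref{ineq} gives $\lambda(p)\geq2-\rho(q)\geq1$. Hence $X_1\subset X_2$, which is a contradiction.

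$(ii)\Rightarrow(iii)$. By Lemma \ref{ineq}, at every closed point $(p,q)$ of $\Gamma$ one has $\lambda(p)=\rho(q)=1$ and the complex (\ref{cx}) is exact in the middle. Regard $p$ and $q$ as local generators of the two tautological line subbundles of $E_1\otimes{\cal O}_\Gamma$. Lemma \ref{split} of the appendix then shows that both maps of (\ref{cx}) have as image a subbundle of rank 3 on the scheme $\Gamma$.

The kernel of the first map is $\{s\mid qs=0\}$. The kernel of the transpose of the second is $\{v\mid vp=0\}$. Both are therefore line subbundles, and their formation commutes with base change. If $s$ and $v$ denote local generators, we obtain two morphisms from $\Gamma$ to itself,
\[
\tau(p,q)=(q,s),\qquad \tau'(p,q)=(v,p).
\]
By construction $\tau'(q,s)=(p',q)$, where $p'$ generates the left annihilator of $q$. This line subbundle contains the line subbundle generated by $p$, so the two coincide. Hence $\tau'\tau=\mathrm{id}$, and similarly $\tau\tau'=\mathrm{id}$.

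The latter identity says that, for any point $(p,q)$ of $\Gamma$ with values in a scheme, $q$ generates the right annihilator of $p$. So $\pi_1$ is a monomorphism. Being proper, it is a closed immersion; let $X$ be its image. As $\pi_2=\pi_1\tau$, the scheme $\Gamma$ is the graph of the automorphism $\sigma=\pi_1\tau\pi_1^{-1}$ of $X$.

If $\Gamma$ is finite, it is a complete intersection of six divisors of type $(1,1)$. Its length is then $\binom63=20$. $\square$\\

A point module is a cyclic graded right module $P=\oplus_{i\geq0}\K e_i$ with $\deg e_i=i$. It is given by formulas $e_ix=p_i(x)e_{i+1}$ for $x\in V$, where the $p_i\in E_1$ are nonzero and $p_ip_{i+1}=0$.

\begin{proposition}\label{res}
Under the conditions of Theorem \ref{graph}, the map $P\mapsto p_0$ is a bijection from the isomorphism classes of point modules onto $X(\K)$. Every point module has a minimal resolution
\[
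0\to\cala(-3)\to\cala(-2)^3\to\cala(-1)^3\to\cala\to P\to0 .
\]
\end{proposition}

\pf The condition on the sequence means $p_0\in X$ and $p_i=\sigma^ip_0$ in $\PP^3$. This gives the first statement.

Since $\cala$ is Koszul, $\mathrm{Tor}^{\cala}(P,\K)$ is the homology of the complex $P\otimes E^*$, whose differential lets the first tensor factor in (\ref{dual}) act on $P$. The transpose of its part of total degree $j$ is
\[
E_0\stackrel{p_{j-1}}{\longrightarrow}E_1\stackrel{p_{j-2}}{\longrightarrow}E_2\stackrel{p_{j-3}}{\longrightarrow}E_3\stackrel{p_{j-4}}{\longrightarrow}E_4 ,
\]
where the maps are left multiplications and only the $E_n$ with $n\leq j$ occur. One has $\lambda=\rho=1$ on $X$, so by Lemma \ref{ineq} the maps have ranks $1,3,3,1$. The complex is thus acyclic for $j\geq4$. For $j=0,1,2,3$ it has cohomology only at $E_j$, of dimension $1,3,3,1$ respectively. $\square$

\section{The fourth power of $\sigma$}

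Three consecutive points satisfy the twelve equations $pq=qr=0$ in nine variables. Associativity gives four syzygies between these equations. At an isolated solution this is one syzygy too many, which has the following consequence.

\begin{theorem}\label{four}
Assume that the conditions of Theorem \ref{graph} hold, and let $Z$ be a connected component of $X$ of dimension $0$. Then $Q\sigma^4:Z\to\PP^3$ is the inclusion of $Z$. In particular, if $\Gamma$ is finite, then $\sigma^4$ is the restriction of $Q^{-1}$ to the scheme $X$.
\end{theorem}

\pf Let $\Gamma_3\subset(\PP^3)^3$ be the scheme defined by $pq=qr=0$. The map $v\mapsto(\sigma v,\sigma^2v,\sigma^3v)$ is an isomorphism of $X$ onto $\Gamma_3$, so it carries $Z$ to a component supported at one point. Let $\cal O$ be the local ring of $(\PP^3)^3$ at that point. It is regular of dimension 9. Choosing affine charts, we regard $p,q,r$ as elements of $E_1\otimes\cal O$. The twelve coordinates of
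\[
f=(pq,qr)\in(E_2\oplus E_2)\otimes{\cal O}
\]
generate an ideal $I$, and $S={\cal O}/I$ is the artinian coordinate ring of $Z$.

Consider the $\cal O$-linear map
\[
\beta:(E_2\oplus E_2)\otimes{\cal O}\to E_3\otimes{\cal O},\qquad\beta(x,y)=xr-py .
\]
By associativity $\beta(f)=0$. At the closed point $\beta$ has rank at least 3, by Lemma \ref{ineq}. After changes of bases over $\cal O$ we may therefore write
\[
\beta=\mathrm{id}_{{\cal O}^3}\oplus(b_1,\dots,b_9):{\cal O}^3\oplus{\cal O}^9\to{\cal O}^3\oplus{\cal O}.
\]
The equation $\beta(f)=0$ now says that $f=(0,0,0,f_1,\dots,f_9)$ and $\sum b_if_i=0$. The nine elements $f_i$ generate $I$, so they form a system of parameters of $\cal O$, hence a regular sequence. The syzygies of a regular sequence are generated by the trivial ones, so all the $b_i$ belong to $I$. Consequently the image of $\beta\otimes S$ is a direct summand of rank 3 of $E_3\otimes S$.

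We now work over $S$. Let $v,s\in E_1\otimes S$ represent the inclusion of $Z$ and its composite with $\sigma^4$. Then $vp=0$ and $rs=0$. The submodule $p(E_2\otimes S)$ lies in the direct summand $\{x\mid vx=0\}$ of rank 3. By Lemma \ref{ineq} the two have the same image modulo the maximal ideal, so they are equal by Nakayama's lemma. In the same way, and using (\ref{twist}),
\[
(E_2\otimes S)r=\{x\mid xs=0\}=\{x\mid(Qs)x=0\}.
\]
These two direct summands of rank 3 lie in the image of $\beta\otimes S$, so both are equal to it. Taking orthogonals, $Qs$ and $v$ differ by a unit of $S$. This is the assertion. $\square$

\begin{corollary}\label{order}
Assume that $\Gamma$ is finite and let $m\geq1$. Then $\sigma^{4m}=\mathrm{id}$ if and only if $Q^m$ is scalar. In particular $\sigma^4=\mathrm{id}$ when $\cala$ is Calabi-Yau.
\end{corollary}

\pf By Theorem \ref{four} it suffices to show that an element $g\in GL(E_1)$ which induces the identity of $X$ is scalar.

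Left multiplication by $p$ from $E_1$ to $E_2$ is a $6\times4$ matrix of linear forms in $p$. It has rank at least 3 everywhere, so $X$ is the scheme defined by its maximal minors. As $X$ has the expected codimension 3, these minors generate a perfect, hence saturated, ideal \cite{EN}. So $X$ lies on no surface of degree less than 4. But $X$ lies in the zero scheme of the quadratic equations $p\wedge gp=0$. These equations therefore vanish identically, and $g$ is scalar. $\square$\\

Stephenson and Vancliff found algebras with finite $\Gamma$ and $\sigma$ of finite order which are not finite over their centers \cite{StV}, in contrast with dimension 3. The corollary sheds light on this: when $\Gamma$ is finite, the finiteness of the order of $\sigma$ is only a condition on the Nakayama automorphism.

\section{Relations of rank one}

\begin{lemma}\label{next}
Assume that $\Gamma$ is finite. If $a\otimes b\in R$ with $a,b\in V$ nonzero, then $b\otimes c\in R$ for some nonzero $c\in V$.
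\end{lemma}

\pf Let $H\subset E_1$ be the kernel of $b$ and let $\Pi\subset\PP^3$ be the corresponding plane. The finite scheme $\Gamma\cap(\PP^3\times\Pi)$ is the zero scheme of the image of $R$ in $V\otimes H^*$. This image has dimension at most 5, because $a\otimes b$ maps to zero. By Lemma \ref{segre} of the appendix the scheme has length 10.

By Theorem \ref{graph} the two projections give isomorphisms
\[
\Gamma\cap(\PP^3\times\Pi)\simeq X\cap\Pi\simeq\Gamma\cap(\Pi\times\PP^3).
\]
So the last scheme also has length 10. Lemma \ref{segre} now shows that the image of $R$ in $H^*\otimes V$ has dimension 5. Hence $R$ contains a nonzero element of the kernel $b\otimes V$ of the map $V\otimes V\to H^*\otimes V$. $\square$

\begin{theorem}\label{rank}
Let $\cala$ be a quantum three-space with $\Gamma$ finite. Then $ab\neq0$ for all nonzero $a,b\in\cala_1$.
\end{theorem}

\pf Otherwise three applications of Lemma \ref{next} give nonzero elements $a_1,\dots,a_5$ of $V$ with $a_i\otimes a_{i+1}\in R$ for $1\leq i\leq4$. By (\ref{dual}), $a_1\otimes\dots\otimes a_5$ is then a nonzero element of $E_5^*$. But $E_5=0$. $\square$

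\section{Examples}

\subsection{Graded Clifford algebras}

Assume that the characteristic is 0. Let $E$ be the quotient of a commutative polynomial algebra in four variables by four general quadrics. Its dual $\cala$ is a graded Clifford algebra, and $Q=1$ since $E$ is commutative. A pair $(p,q)$ lies in $\Gamma$ when the product of the linear forms $p$ and $q$ lies in the span of the quadrics. Up to scalars this span contains ten reducible quadrics, each of rank 2, and $\sigma$ exchanges the two factors of each. This gives 20 points with $\sigma^2=\mathrm{id}$, see \cite{VdB}, \cite{VVW}.

\subsection{The Sklyanin algebras}

For a general 4-dimensional Sklyanin algebra $Q$ is scalar and $X$ is the union of an elliptic curve and of four points \cite{SS}. The four points are fixed by $\sigma$, in agreement with Theorem \ref{four}. On the curve $\sigma$ is a translation, which can have infinite order. So Theorem \ref{four} does not extend to components of positive dimension.

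\subsection{An algebra which is not Koszul}

The algebra ${\cal B}$ generated by $x,y,z$ with the relations $x^2+yz=y^2+zx=xy=0$ is not Koszul, although its dual is Frobenius with Hilbert series $(1+t)^3$ \cite{AS}, \cite{DV}. The dual of the polynomial extension ${\cal B}[u]$ is Frobenius with Hilbert series $(1+t)^4$, and $xy=0$ in ${\cal B}[u]$. The proof of Theorem \ref{rank} uses only these properties of the dual and the finiteness of $\Gamma$. An extension of that theorem to infinite $\Gamma$ must therefore use the Koszul property itself.

\section{Further prospect}

Two questions are left open. The first is whether the conditions of Theorem \ref{graph} hold for every quantum three-space. By that theorem a counterexample would need both a point with $\rho\geq2$ and a point with $\lambda\geq2$.

The second is the problem of Artin and Schelter itself when $\Gamma$ is finite. The method of Section 5 tests elements of $\cala$ on a scheme of length 20, whereas $\dim\cala_4=35$. Excluding zero divisors in all degrees will therefore require more than the point modules.

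\section*{Appendix: Two lemmas of commutative algebra}

\begin{lemma}\label{split}
Let $F\stackrel{\alpha}{\to}G\stackrel{\gamma}{\to}H$ be a complex of free modules of finite rank over a local ring. If it is exact at $G$ modulo the maximal ideal, then the images of $\alpha$ and $\gamma$ are direct summands.
\end{lemma}

\pf Choose a direct summand $F_1$ of $F$ whose reduction is a complement of the kernel of the reduction of $\alpha$. Then $\alpha$ is split injective on $F_1$, so $G=\alpha(F_1)\oplus G_2$ for some $G_2$. By hypothesis the restriction of $\gamma$ to $G_2$ is injective modulo the maximal ideal, hence split injective. Since $\gamma\alpha=0$, the image of $\gamma$ is the direct summand $\gamma(G_2)$ and its kernel is $\alpha(F_1)$. This kernel contains $\alpha(F)$, so $\alpha(F)=\alpha(F_1)$. $\square$

\begin{lemma}\label{segre}
Let $L$ be a space of forms of type $(1,1)$ on $\PP^2\times\PP^3$ whose zero scheme $Y$ is finite. Then $\dim L\geq5$, and $Y$ has length $10$ if and only if $\dim L=5$.
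\end{lemma}

\pf The coordinate ring $C$ of the Segre embedding is Cohen-Macaulay of dimension 6 and multiplicity $\binom52=10$. Since $\dim C/LC\leq1$, one has $\dim L\geq5$, and a general subspace $L'\subset L$ of dimension 5 is spanned by a regular sequence. The ring $C'=C/L'C$ is Cohen-Macaulay of dimension 1 and defines a scheme $Y'\supset Y$ of length 10. If $L=L'$, then $Y=Y'$.

Conversely, if $Y$ has length 10 then $Y=Y'$. The image in $C'$ of any element of $L$ is then killed by a power of the irrelevant ideal. As $C'$ has positive depth this image is zero, so $L=L'$. $\square$

\begin{thebibliography}{99}
\bibitem{AS} M. Artin and W.F. Schelter. Graded algebras of global dimension 3. {\em Adv. Math.}, 66:171--216, 1987.
\bibitem{ATV1} M. Artin, J. Tate and M. Van den Bergh. Some algebras associated to automorphisms of elliptic curves. In {\em The Grothendieck Festschrift, Vol. I}, pages 33--85. Birkh\"auser, 1990.
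\bibitem{ATV2} M. Artin, J. Tate and M. Van den Bergh. Modules over regular algebras of dimension 3. {\em Invent. Math.}, 106:335--388, 1991.
\bibitem{DV} M. Dubois-Violette. Multilinear forms and graded algebras. {\em J. Algebra}, 317:198--225, 2007.
\bibitem{EN} J.A. Eagon and D.G. Northcott. Ideals defined by matrices and a certain complex associated with them. {\em Proc. Roy. Soc. London Ser. A}, 269:188--204, 1962.
\bibitem{I} C. Ingalls. A classification of four-dimensional Koszul Artin-Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues. arXiv:2612.06596.
\bibitem{IM} A. Itaba and I. Mori. Quantum projective planes finite over their centers. {\em Canad. Math. Bull.}, 66, 2023.
\bibitem{MS} I. Mori and S.P. Smith. $m$-Koszul Artin-Schelter regular algebras. {\em J. Algebra}, 446:373--399, 2016.
\bibitem{SV} B. Shelton and M. Vancliff. Embedding a quantum rank three quadric in a quantum $\PP^3$. {\em Comm. Algebra}, 27, 1999.
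\bibitem{Sm} S.P. Smith. Some finite dimensional algebras related to elliptic curves. In {\em CMS Conf. Proc.}, volume 19, pages 315--348. Amer. Math. Soc., 1996.
\bibitem{SS} S.P. Smith and J.T. Stafford. Regularity of the four dimensional Sklyanin algebra. {\em Compos. Math.}, 83:259--289, 1992.
\bibitem{StV} D.R. Stephenson and M. Vancliff. Some finite quantum $\PP^3$s that are infinite modules over their centers. {\em J. Algebra}, 297, 2006.
\bibitem{VVW} M. Vancliff, K. Van Rompay and L. Willaert. Some quantum $\PP^3$s with finitely many points. {\em Comm. Algebra}, 26, 1998.
\bibitem{VdB} M. Van den Bergh. An example with 20 points. Unpublished notes, 1988.
\end{thebibliography}

\end{document}
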